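\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}

\title{Agenda Control Needs No Deadline}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agenda setter and sophisticated voters revise the law in every period of an infinite horizon. No vote is final and no one can commit. When bills can specify only permanent policies, the prospect of reconsideration is known to limit the agenda setter's power. We show that this limit disappears once bills may contain temporary and randomized provisions. In a class of problems that includes spatial and distributive politics, the agenda setter's payoff approaches its maximum as players become patient, in every Markov equilibrium and from every initial law, if and only if the problem is manipulable. This is the condition that makes her a dictator when there is a deadline. The result holds for every voting rule and places no restriction on how voters break ties.
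\end{abstract}

\section{Introduction}

What protects a legislative majority from the person who decides what it votes on? McKelvey (1976) showed that myopic voters can be led almost anywhere. Shepsle and Weingast (1984) replied that foresight protects them against an agenda fixed in advance. Ali, Bernheim, Bloedel, and Console Battilana (2023), henceforth ABBC, showed that foresight does not protect them against an agenda chosen in real time. ABBC call a problem \emph{manipulable} if the agenda setter and a winning coalition can jointly improve on anything but her favorite policy. In exactly those problems, sufficiently many rounds make her a dictator.

Their argument works backward from a last vote, and so it leaves one safeguard standing. Legislatures do not have a last vote. Diermeier and Fong (2011, 2012) and Anesi and Seidmann (2014) show that when decisions can always be reopened, voters reject attractive proposals for fear of what would follow. With finitely many policies and strict preferences, outcomes then form a von Neumann--Morgenstern stable set, and a patient agenda setter does no better than she would with a single proposal. Mixed strategies do not change this conclusion (Anesi and Duggan, 2017). ABBC accordingly regard the deadline as critical. On this view, agenda control yields dictatorial power over matters that must be settled by a known date, but limited power over continuing programs.

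The models behind this view allow only permanent policies. Actual bills also contain sunset clauses, phase-ins, and triggers. We add such provisions to the standard infinite-horizon model. In each period the agenda setter proposes one bill, which is voted on against the existing law. A bill can schedule different policies for different dates and can use public lotteries. Every provision can be repealed in the next period by the same procedure, so a bill commits no one.

Our analysis covers \emph{regular} problems, in which the frontier of feasible payoffs is smooth or utility is at least partly transferable. Informally, we prove the following.

\begin{quote}
\textbf{Main Result.} \emph{In a regular problem with patient players and no deadline, the agenda setter obtains nearly her highest feasible payoff, in every Markov equilibrium and from every initial law, if and only if the problem is manipulable.}
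\end{quote}

Theorem~\ref{t:main} is the formal statement. Theorem~\ref{t:core} drops manipulability and shows that the set of equilibrium outcomes from permanent laws converges to the set of unimprovable outcomes. Thus the core replaces the stable set, and the predictions of the open-ended model agree with those of the model with a deadline.

It is not hard to see why temporary laws might help the agenda setter. She can enact a policy for one period, postpone the existing law by one period, and repeat. Voters then face the same choice at every date, so the temporary policy is in effect irrevocable. The difficulty is to show that voters cannot coordinate on something better for them. The continuation payoffs she can offer are determined in equilibrium, and they might contain nothing that a winning coalition would accept. Bargaining games with an endogenous status quo can have a great many Markov equilibria for this reason (Anesi and Duggan, 2018). Our key step shows that, in any equilibrium, whichever coalition she bargains with, she typically gets exactly what an irrevocable offer to that coalition would give her. We then show that she cannot remain confined to coalitions from which little is left to gain.

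The result applies to both classes of problems that ABBC study: generic spatial problems with three or more dimensions, and distribution problems without veto players. In divide-the-dollar we obtain the exact worst case for every discount factor. We also show that an arbitrarily small pork budget, valued with unbounded marginal utility at zero, makes every generic finite problem regular and manipulable when no voter has a veto. Regularity cannot be dropped. Without it, a manipulable problem always has an approximately dictatorial equilibrium, but it may have others.

Several earlier papers are close to ours. Duggan and Ma (2017) obtain extreme agenda power with an infinite horizon when acceptance \emph{ends} the game. The equilibrium that we construct to prove existence uses their mechanism, in which the proposer randomizes across coalitions. Kalandrakis (2007) constructs one equilibrium of a divide-the-dollar game with an endogenous status quo in which a monopoly proposer takes the whole dollar. Our main result concerns all Markov equilibria and general policy spaces. Z\'apal (2012) and Bowen, Chen, Eraslan, and Z\'apal (2017) study procedures that separate today's policy from tomorrow's status quo, with a focus on changing preferences and efficiency. ABBC themselves suggest that legislatures bargain over policy trajectories, but they envisage a session of several rounds, with its own deadline, at each date. Here there is one vote per date. Finally, our use of sets of continuation payoffs and their supporting hyperplanes is in the tradition of Abreu, Pearce, and Stacchetti (1990) and Fudenberg and Levine (1994).

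Section~\ref{s:example} gives an example and Section~\ref{s:model} the model. Section~\ref{s:main} states the main results, Section~\ref{s:apps} applies them, and Section~\ref{s:limits} examines the assumptions. Section~\ref{s:conc} concludes. Proofs not given in the text are in the Appendix.

\section{An Example}\label{s:example}

An agenda setter and three voters divide a dollar in each period. Everyone is risk neutral and has discount factor $\delta$. A bill needs the support of two voters.

Suppose the law gives the voters $(0,\frac12,\frac12)$ forever. With a last vote, the agenda setter could enlist voters 1 and 2 to take voter 3's share. Diermeier and Fong point out why voter 2 may refuse if there is no last vote. Once voter 3 has nothing, his support is cheap, and it will be used against voter 2. The two voters therefore protect each other.

Now let the agenda setter propose $(0.01,0.51,0)$ \emph{for one period}, after which the old law returns. Tomorrow looks the same whether this bill passes or fails. Voter 2 keeps his protection and gains a cent, so the bill passes.

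She can do much better than this. Suppose the law gives each voter $\frac13$ forever, and let $b=(1-\delta)/(3-2\delta)$. She picks two voters at random and proposes to pay each of them $b$ this period, keeping the rest. The equal split is scheduled to return next period. When that period comes, she offers the same two voters an extension, and so on. If an offer ever fails, the equal split takes effect for a period and she picks a new pair. A chosen voter gets $b$ by accepting, and by rejecting he gets
\[
(1-\delta)\cdot\tfrac13+\delta\cdot\tfrac23\, b=b .
\]
So he is willing to accept. At $\delta=0.95$ the agenda setter keeps $10/11$ of every dollar, although the law on the books always promises the next dollar to the voters.

One might expect other equilibria in which voters protect each other in subtler ways. Theorem~\ref{t:dollar} shows that there are none that leave them more. At this discount factor she gets at least $10/11$ in every Markov equilibrium, whatever the initial law.

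\section{Model}\label{s:model}

\paragraph{Collective Choice Problem.} There are voters $N=\{1,\dots,n\}$ and an agenda setter $A$. The policy space $X$ is compact and metrizable. Each player $i$ maximizes the expectation of a continuous utility $u_i:X\to\R$. We write $\Delta(\cdot)$ for lotteries with finite support, and $u(\xi)\in\R^{n+1}$ for the payoff vector of $\xi\in\Delta(X)$. The feasible set $U=\conv u(X)$ is compact and convex. Let $u_A^*=\max_X u_A$.

A \emph{voting rule} is a nonempty collection $\D$ of nonempty \emph{winning coalitions} $C\subseteq N$. A bill passes if all members of some winning coalition vote for it. The rule is \emph{veto-proof} if no voter belongs to every winning coalition. For a set $S$ of players, $w\ge_S y$ means that $w_i\ge y_i$ for all $i\in S$, and $w>_S y$ means that $w_i>y_i$ for all $i\in S$. We write $C^+=C\cup\{A\}$.

\paragraph{Laws.} A \emph{permanent law} $[\xi]$ prescribes $\xi\in\Delta(X)$ in every period. A \emph{temporary law} $(\xi,\mu,j)$ prescribes $\xi$ for the current period and a lottery $\mu$ over the law that will be the default next period. The number $j\in\{1,2,\dots\}$ is its \emph{title} and does not affect payoffs.\footnote{Titles let the agenda setter break ties in a way that voters can foresee, as when she returns to the same pair in Section~\ref{s:example}. We use them only to construct equilibria. Our lower bounds on her payoff in all equilibria hold with or without them.} The set $L$ of laws consists of everything that can be built from permanent laws in finitely many such steps. For $z\in L$, we write $\xi(z)$ and $\mu(z)$ for its current policy and its next default. A permanent law is its own next default.

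\paragraph{Legislative Procedure.} Each period $t=0,1,\dots$ begins with a default law. The agenda setter proposes a bill from $L$, and voters vote simultaneously. Let $z$ be the bill if it passes and the default otherwise. Then $\xi(z)$ is implemented, and the next default is publicly drawn from $\mu(z)$. A sequence of policies $(x^t)$ yields payoffs $(1-\delta)\sum_t\delta^t u(x^t)$, where $\delta\in(0,1)$. A high $\delta$ can reflect patience or frequent meetings. Equivalently, a single decision is at stake, talks end after each vote with probability $1-\delta$, and a law says what is implemented at each possible ending date.

\paragraph{Solution Concept.} An \emph{equilibrium} is a stationary Markov perfect equilibrium with as-if pivotal voting. Proposals depend only on the default, and votes depend only on the default and the bill. Both may be random.\footnote{To avoid questions of measurability, we take mixed proposals to have finite support. The proofs of our lower bounds apply to any mixed strategies for which expected payoffs are defined.} Let $V(z)\in U$ be the vector of equilibrium payoffs when the default is $z$. The payoffs when $z$ wins the current vote are
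\begin{equation}\label{e:W}
W(z)=(1-\delta)\,u(\xi(z))+\delta\,\mathbb E_{z'\sim\mu(z)}V(z').
\end{equation}
As-if pivotal voting means that, at default $z$, voter $i$ supports $z'$ if $W_i(z')>W_i(z)$ and opposes it if $W_i(z')<W_i(z)$. An indifferent voter may do anything.

\section{The Power of Temporary Legislation}\label{s:main}

\subsection{Manipulability and Regularity}

For $C\subseteq N$, call $p\in U$ \emph{$C$-efficient} if no $w\in U$ satisfies $w>_{C^+}p$.

\begin{definition}
A payoff vector is \textbf{unimprovable} if it is $C$-efficient for every $C\in\D$, and \textbf{improvable} otherwise. The problem is \textbf{manipulable} if every unimprovable $p$ has $p_A=u_A^*$.
\end{definition}

The set $E$ of unimprovable vectors is nonempty and compact. It is the core of the game in which the agenda setter and any winning coalition are decisive. The definition is ABBC's, applied to lotteries. A problem that is manipulable in their sense is manipulable in ours, because one can improve on a lottery by improving on one policy in its support.

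A \emph{weight vector} is a nonzero $\lambda\in\R^{n+1}_+$. It \emph{supports} $p\in U$ if $p$ maximizes $\lambda\cdot w$ over $w\in U$. By the separating hyperplane theorem, $p$ is $C$-efficient if and only if it is supported by a weight vector that vanishes outside $C^+$.

\begin{definition}\label{d:reg}
The problem is \textbf{smooth} if, whenever $\lambda$ and $\lambda'$ support the same point $p$,
\begin{enumerate}
\item[(a)] $\lambda$ and $\lambda'$ rank the points of $U$ in the same way; and
\item[(b)] no other point that they support agrees with $p$ in every coordinate $i$ with $\lambda_i\lambda_i'>0$.
\end{enumerate}
It is \textbf{transferable} if, for every player $i$ and policy $x$ with $u_i(x)>\min_X u_i$, some policy is strictly better than $x$ for all players other than $i$. It is \textbf{regular} if it is smooth or transferable.
\end{definition}

Condition (a) says that the frontier has no kinks. Condition (b) holds, for instance, when each weight vector supports only one point. Transferability is ABBC's condition, which they trace to Banks and Duggan (2006). Regularity does not involve the voting rule.

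\subsection{Dictatorial Power in Every Equilibrium}

\begin{theorem}\label{t:main}
Suppose the problem is regular. It is manipulable if and only if the following holds:
\begin{quote}
For every $\eta>0$ there is $\delta_\eta<1$ such that, if $\delta\ge\delta_\eta$, then $V_A(z)\ge u_A^*-\eta$ in every equilibrium and for every law $z$.
\end{quote}
\end{theorem}

The bound concerns her discounted payoff from the first period. Voters therefore cannot even impose a delay that matters to her. Theorem~\ref{t:main} follows at once from part (b) of the next result, which also describes her power in problems that are not manipulable.

\begin{theorem}\label{t:core}
Suppose the problem is regular. As $\delta\to1$:
\begin{enumerate}
\item[(a)] The set of payoff vectors $V([\xi])$, over all equilibria and permanent laws, converges to $E$ in the Hausdorff metric.
\item[(b)] The infimum of $V_A(z)$, over all equilibria and all laws, converges to $\min_{p\in E}p_A$.
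\end{enumerate}
\end{theorem}

To explain the proof, fix $\delta$ and an equilibrium. Let
\[
K=\overline{\conv}\,V(L),\qquad Y=(1-\delta)U+\delta K .
\]
The set $K$ contains what the agenda setter can credibly promise from tomorrow on. Because a bill can pair any current policy with any lottery over defaults, $Y$ is the closure of $W(L)$, the set of payoffs she can put to a vote. For a set $Z\subseteq U$ and $y\in Z$, define
\[
F(y;Z)=\sup\{w_A:\ w\in Z,\text{ and either } w=y \text{ or } w>_C y \text{ for some } C\in\D\}.
\]
If rejection yields $y$, she can secure $f(y):=F(y;Y)$ however voters break ties. As a benchmark, let
\[
\gamma_C(y)=\max\{w_A-y_A:\ w\in U,\ w\ge_C y\}
\]
be her gain from an irrevocable take-it-or-leave-it offer to $C$.

When $\delta$ is near one, $Y$ may be a thin sliver of $U$. The one-period deal of Section~\ref{s:example} guarantees her a gain only of order $1-\delta$. The first lemma shows that her gain is nevertheless equal to one of the benchmarks. Here $\ri$ denotes relative interior.

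\begin{lemma}\label{l:commit}
Suppose the problem is regular. Then $f$ is continuous on $\ri Y$. Moreover, there is a set $Y^\circ\subseteq(\ri Y)\setminus E$, dense in $Y\setminus E$, such that for every $y\in Y^\circ$ some $C\in\D$ and $w\in K$ satisfy
\[
w\ge_C y\qquad\text{and}\qquad w_A=f(y)=y_A+\gamma_C(y).
\]
\end{lemma}

The reason is that her best offer $w$ maximizes a weighted sum $\lambda$ of her own and her coalition's payoffs over $Y$. But $w$ is an equilibrium payoff, so it also lies in $K$, and she could promise it from tomorrow on. If some lottery did better than $w$ according to $\lambda$, she could enact that lottery today and promise $w$ afterward. This would be a point of $Y$ that does better than $w$. So $w$ maximizes $\lambda$ over all of $U$.

Lemma~\ref{l:commit} does not say that she bargains with the best coalition. Near an improvable point $p$, some coalitions offer large gains while others may offer almost none. The second lemma shows that she is not confined to the latter.

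\begin{lemma}\label{l:gain}
Suppose the problem is regular. For every $\eta>0$ there is $c>0$ such that, for every $\delta$ and every equilibrium, $f(y)\ge y_A+c$ for all $y\in Y$ with $\dist(y,E)\ge\eta$.
\end{lemma}

Since $f$ is continuous on $\ri Y$, her gain there is either large everywhere near $p$ or small everywhere near $p$. Regularity provides a single welfare index, maximized at $p$, that cannot fall in a deal with any of the unprofitable coalitions. If she used only those coalitions, the same argument as above would put a maximizer of that index in $K$. At that point they offer her exactly nothing, while a one-period deal with another coalition offers her something. Hence her gain is large.

Theorem~\ref{t:core} now follows quickly. Rejecting a bill under a permanent law only delays matters by a period, so her gain from the current vote is of order $1-\delta$. The same bound holds at the laws that are worst for her. Since $c$ does not depend on $\delta$, the payoffs in both cases must be near $E$.

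\subsection{Existence}

The results above are not vacuous. The next one requires no assumption on the problem.

\begin{theorem}\label{t:exist}
For every problem and every $\delta$, an equilibrium exists. These equilibria can be chosen so that $V([\xi])=u(\xi)$ whenever $u(\xi)\in E$, and so that $\inf_z V_A(z)\to\min_{p\in E}p_A$ as $\delta\to1$.
\end{theorem}

The construction extends that of Section~\ref{s:example}. The agenda setter enacts her chosen lottery for one period and postpones the default, and she does so again in every later period.

\section{Regular and Manipulable Problems}\label{s:apps}

\subsection{Spatial Politics}

Let $u_i(x)=-\frac12\|x-x_i^*\|^2$, and let $X\subset\R^d$ be a compact convex set that contains all the ideal points.

\begin{theorem}\label{t:spatial}
Every such problem is smooth. If $n\ge3$ is odd, voting is by majority rule, and $d\ge3$, then it is manipulable for an open set of ideal point profiles of full measure.
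\end{theorem}

\begin{proof}
The function $\lambda\cdot u(x)$ is a positive affine transformation of $-\|x-x_\lambda\|^2$, where $x_\lambda=\sum_i\lambda_ix_i^*/\sum_i\lambda_i\in X$. Thus $\lambda$ supports only $u(x_\lambda)$. If $\lambda'$ supports the same point, then $x_{\lambda'}=x_\lambda$, so $\lambda$ and $\lambda'$ rank all lotteries alike. This proves smoothness.

ABBC's Theorem 4 states that, for an open set of profiles of full measure, every $x\ne x_A^*$ is strictly worse than some $x'\in\R^d$ for the agenda setter and a majority.\footnote{We cite ABBC's results by their numbers in the December 2022 arXiv version.} Projecting $x'$ onto $X$ moves it weakly closer to every ideal point, so we may take $x'\in X$.
\end{proof}

Hence the agenda setter in McKelvey's setting obtains nearly her ideal payoff against sophisticated voters, with neither commitment nor a deadline. In lower dimensions and under other voting rules, Theorem~\ref{t:core} still identifies the limiting set of outcomes.

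\subsection{Distributive Politics}

ABBC's \emph{distribution problems} are the transferable problems that also satisfy scarcity: if a player is below her maximum utility, then either another player is above his minimum or some policy is strictly better for everyone. They include divide-the-dollar and pork-barrel politics. ABBC's Theorem 5 states that these problems are manipulable under every veto-proof rule. They are regular by definition, so Theorem~\ref{t:main} makes the agenda setter an approximate dictator in all of them.

In divide-the-dollar, where $X$ is the unit simplex and $u_i(x)=x_i$, no limit is needed.

\begin{theorem}\label{t:dollar}
In divide-the-dollar, suppose that a bill needs $q<n$ votes. For every $\delta$, every equilibrium, and every law $z$,
\[
V_A(z)\ \ge\ 1-\frac{q(1-\delta)}{n-\delta q}.
\]
In some equilibrium, equality holds at the permanent law that splits the dollar equally among the voters.
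\end{theorem}

Transfers need not be large to have this effect. Given any problem and a budget $b>0$, \emph{add pork} by letting a policy also specify amounts $t_i\ge0$ with $\sum_it_i\le b$. Player $i$'s utility becomes $u_i(x)+h(t_i)$. Here $h$ is continuous, strictly increasing, and strictly concave on $[0,\infty)$, and differentiable on $(0,\infty)$ with $h'(0+)=\infty$.

Call a finite problem \emph{generic} if, for every nonempty set $S$ of players, any $|S|+1$ or fewer distinct policies have affinely independent payoff vectors $(u_i(x))_{i\in S}$. This holds for an open set of utility profiles of full measure.

\begin{theorem}\label{t:pork}
Take a generic finite problem, or one with a convex policy space and strictly concave utilities. For every $b>0$, adding pork makes it smooth, and manipulable under every veto-proof rule.
\end{theorem}

This holds even if the original problem has a Condorcet winner far from the agenda setter's favorite. The required patience $\delta_\eta$ depends on $b$.

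\section{Reconsideration, Kinks, and Memory}\label{s:limits}

\subsection{The Value of Reconsideration}

With permanent policies, finitely many alternatives, and strict preferences, an open-ended process is weakly worse for the agenda setter than a single proposal (ABBC, Theorem 8). Temporary laws reverse this ranking in every problem.

\begin{fact}
For every $\delta$, every equilibrium, and every lottery $\xi$, we have $V_A([\xi])\ge F(u(\xi);U)$.
\end{fact}

To see this, let $\xi'$ be $\xi$ or a lottery that a winning coalition strictly prefers to $\xi$. She can secure $\xi'$ for one period followed by $[\xi]$. Hence $V_A([\xi])\ge(1-\delta)u_A(\xi')+\delta V_A([\xi])$.

\subsection{The Role of Regularity}

By Theorem~\ref{t:exist}, every manipulable problem has an approximately dictatorial equilibrium. It may have others if the frontier has a kink. The coalitions that offer little gain near the kink then share no welfare index, and the agenda setter can be trapped into alternating among them.

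\begin{theorem}\label{t:kink}
There is a manipulable problem with six policies, five voters, majority rule, and $u_A^*=2$, with the following property. For every $\delta\ge\frac23$, some equilibrium gives the agenda setter only $(1-\delta)/(2\delta-1)$ from some permanent law.
\end{theorem}

\subsection{The Role of Memory}

Like the infinite-horizon papers discussed in the Introduction, we study Markov equilibria. Some such restriction is needed. In the setting of Theorem~\ref{t:dollar}, start from the permanent equal split. Let voters reject every bill, and let the passage of any bill trigger a Markov equilibrium. By Theorem~\ref{t:dollar}, passage gives each voter less than $1/n$ when $\delta$ is high. These strategies are therefore subgame perfect with as-if pivotal voting. Voters can thus be protected by a convention under which even a temporary departure from the law changes expectations forever. The mere possibility of reconsideration does not protect them.

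\section{Conclusion}\label{s:conc}

An agenda setter who can write temporary laws does not need a last vote. In regular problems, the condition on preferences that makes her a dictator under a deadline also makes her an approximate dictator in every Markov equilibrium of an open-ended process. Rules about the form of bills may therefore matter as much as rules about when debate ends. Our proof uses public lotteries and a permanent agenda setter. We do not know whether the conclusion for all equilibria survives with only deterministic schedules, or when agenda control changes hands.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abreu, D., D. Pearce, and E. Stacchetti (1990): ``Toward a Theory of Discounted Repeated Games with Imperfect Monitoring,'' \emph{Econometrica}, 58, 1041--1063.

Ali, S. N., B. D. Bernheim, A. W. Bloedel, and S. Console Battilana (2023): ``Who Controls the Agenda Controls the Legislature,'' \emph{American Economic Review}, 113, 3090--3128. Earlier version: ``Who Controls the Agenda Controls the Polity,'' arXiv:2212.01263.

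Anesi, V. and J. Duggan (2017): ``Dynamic Bargaining and Stability with Veto Players,'' \emph{Games and Economic Behavior}, 103, 30--40.

Anesi, V. and J. Duggan (2018): ``Existence and Indeterminacy of Markovian Equilibria in Dynamic Bargaining Games,'' \emph{Theoretical Economics}, 13, 505--525.

Anesi, V. and D. J. Seidmann (2014): ``Bargaining over an Endogenous Agenda,'' \emph{Theoretical Economics}, 9, 445--482.

Banks, J. S. and J. Duggan (2006): ``A General Bargaining Model of Legislative Policy-Making,'' \emph{Quarterly Journal of Political Science}, 1, 49--85.

Bowen, T. R., Y. Chen, H. Eraslan, and J. Z\'apal (2017): ``Efficiency of Flexible Budgetary Institutions,'' \emph{Journal of Economic Theory}, 167, 148--176.

Diermeier, D. and P. Fong (2011): ``Legislative Bargaining with Reconsideration,'' \emph{Quarterly Journal of Economics}, 126, 947--985.

Diermeier, D. and P. Fong (2012): ``Characterization of the von Neumann--Morgenstern Stable Set in a Non-Cooperative Model of Dynamic Policy-Making with a Persistent Agenda Setter,'' \emph{Games and Economic Behavior}, 76, 349--353.

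Duggan, J. and Z. Ma (2017): ``Extreme Agenda Setting Power in Dynamic Bargaining Games,'' working paper, University of Rochester.

Fudenberg, D. and D. K. Levine (1994): ``Efficiency and Observability with Long-Run and Short-Run Players,'' \emph{Journal of Economic Theory}, 62, 103--135.

Kalandrakis, T. (2007): ``Majority Rule Dynamics with Endogenous Status Quo,'' Wallis Institute Working Paper 46, University of Rochester.

McKelvey, R. D. (1976): ``Intransitivities in Multidimensional Voting Models and Some Implications for Agenda Control,'' \emph{Journal of Economic Theory}, 12, 472--482.

Shepsle, K. A. and B. R. Weingast (1984): ``Uncovered Sets and Sophisticated Voting Outcomes with Implications for Agenda Institutions,'' \emph{American Journal of Political Science}, 28, 49--74.

Z\'apal, J. (2012): ``Explicit and Implicit Status-Quo Determination in Dynamic Bargaining: Theory and Application to FOMC Directive,'' working paper.
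\endgroup

\appendix
\section{Appendix}

\subsection{Preliminaries}

The function $F(\cdot\,;Z)$ is lower semicontinuous, because the condition $w>_Cy$ is open in $y$. Each $\gamma_C$ is upper semicontinuous, because $U$ is compact. The set $Y$ lies in $U$ and contains a translate of $(1-\delta)U$, so $Y$ and $U$ have the same affine hull. Derivatives and null sets below are relative to that hull.

The first lemma collects what we use about equilibrium.

\begin{lemma}\label{l:basic}
Fix $\delta$ and an equilibrium.
\begin{enumerate}
\item[(a)] $V_A(z)\ge f(W(z))$ for every law $z$, and $K\subseteq Y$.
\item[(b)] For every $y\in Y$, some $v\in K$ is a convex combination of points $w^j\in Y$, each satisfying $w^j_A\ge f(y)$ and $w^j\ge_{C_j}y$ for some $C_j\in\D$.
\item[(c)] Let $y\in Y$, $C\in\D$, $w\in K$, and $e\in U$. If $w\ge_Cy$ and $e>_Cy$, then $f(y)\ge w_A$.
\item[(d)] If $k\in K$ is improvable, then $f(k)>k_A$.
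\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=W(z)$. Proposing $z$ itself yields $y$. If $w\in Y$ and $w>_Cy$, then bills $z'$ with $W(z')$ close to $w$ exist and pass for sure. Hence $V_A(z)\ge f(y)$.

A bill $z'$ that is proposed at $z$ and passes with probability $\pi$ yields $w=\pi W(z')+(1-\pi)y\in Y$. Optimality gives $w_A=V_A(z)$. If $\pi>0$, all members of some winning coalition $C$ support $z'$ with positive probability, so $w\ge_Cy$. If $\pi=0$, then $w=y$. Since $V(z)$ is an average of such points, $K\subseteq Y$ and (b) holds on $W(L)$. For general $y\in Y$, take $W(z^m)\to y$. By Carath\'eodory's theorem, $n+2$ points suffice in each average. Pass to a subsequence along which the points and their weights converge and the coalitions are constant. Lower semicontinuity of $f$ gives (b).

For (c), note that $te+(1-t)w\in Y$ for $0<t\le1-\delta$, and that every member of $C$ strictly prefers this point to $y$. Let $t\to0$. For (d), take $C\in\D$ and $e\in U$ with $e>_{C^+}k$. Then $(1-\delta)e+\delta k$ lies in $Y$ and is strictly better than $k$ for $C^+$.
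\end{proof}

Transferability extends from policies to points of $U$. If a lottery gives player $i$ more than her minimum, so does some policy in its support, and we can replace that policy with one that all others strictly prefer. Let $\D(p)$ be the set of winning coalitions $C$ for which $p$ is $C$-efficient.

\begin{lemma}\label{l:index}
Suppose the problem is regular, and let $p\in U$.
\begin{enumerate}
\item[(a)] $\gamma_C(p)=0$ for every $C\in\D(p)$.
\item[(b)] There is a continuous concave function $\ell$ on $U$, maximized at $p$, such that (i) $\D(p')=\D(p)$ for every maximizer $p'$, and (ii) $\ell(w)\ge\ell(y)$ whenever $w\ge_{C^+}y$ for some $C\in\D(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\D(p)$ is empty, take $\ell(y)=-\|y-p\|$. So suppose it is nonempty.

\emph{Smooth problems.} For each $C\in\D(p)$, choose $\lambda^C$ that supports $p$ and vanishes outside $C^+$. If $w\ge_{C^+}p$, then $\lambda^C$ supports $w$, and $w_i=p_i$ wherever $\lambda^C_i>0$. Definition~\ref{d:reg}(b) gives $w=p$, which proves (a). By Definition~\ref{d:reg}(a), all the $\lambda^C$ rank $U$ alike. Let $\ell(y)=\lambda^C\cdot y$ for any one of them. Then (ii) holds. If $p'$ maximizes $\ell$, every weight vector that supports one of $p$ and $p'$ ranks $U$ as $\ell$ does, and so supports the other. This gives (i).

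\emph{Transferable problems.} Suppose $w\ge_Cp$ and $w_A>p_A$. The agenda setter is above her minimum at $w$, so some $w'\in U$ has $w'>_Nw$. Moving slightly from $w$ toward $w'$ gives a point strictly better than $p$ for $C^+$. This proves (a).

Let $T(y)$ be the set of voters who are above their minimum at $y$. We claim that, if $y$ is $N$-efficient and $C\subseteq N$ is arbitrary, then
\begin{equation}\label{e:T}
y\text{ is $C$-efficient}\iff T(y)\subseteq C .
\end{equation}
If some $i\in T(y)$ lies outside $C$, transferability gives a point strictly better for $C^+$. Conversely, suppose $T(y)\subseteq C$ and $w>_{C^+}y$. Voters outside $C$ are at their minimum at $y$, so $w\ge_Ny$. The move in the previous paragraph then yields a point strictly better than $y$ for everyone, a contradiction.

Since $\D(p)$ is nonempty, $p$ is $N$-efficient. Put $T=T(p)$ and $\ell(y)=\min_{i\in T^+}(y_i-p_i)$. By \eqref{e:T}, $p$ is $T$-efficient, so it maximizes $\ell$. Every $C\in\D(p)$ contains $T$, so (ii) holds. Any maximizer $p'$ satisfies $p'\ge_{T^+}p$. It is therefore $T$-efficient, hence $N$-efficient, and $T(p')\supseteq T$. By \eqref{e:T}, $T(p')=T$, and (i) follows.
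\end{proof}

\subsection{Proof of Lemma~\ref{l:commit}}

\paragraph{Step 1: The offer to each coalition.} For $C\in\D$ and $y\in Y$, let
\[
f_C(y)=\max\{w_A:\ w\in Y,\ w\ge_Cy\}.
\]
This function is concave, and $y_A\le f(y)\le\max_Cf_C(y)$. Suppose $y\in\ri Y$ and $f_C(y)>y_A$. By Lemma~\ref{l:index}(a), $y$ is not $C$-efficient, so some $e\in U$ has $e>_Cy$. For small $t>0$, the point $y+t(e-y)$ lies in $Y$. Thus the program defining $f_C(y)$ satisfies Slater's condition. Mixing its solution with this point shows that $f(y)\ge f_C(y)$. Hence
\begin{equation}\label{e:max}
f=\max_{C\in\D}f_C\quad\text{on }\ri Y .
\end{equation}
So $f$ and all the $f_C$ are locally Lipschitz on $\ri Y$, and by Rademacher's theorem they are differentiable almost everywhere there. Let $Y^\circ$ be the set of points of $(\ri Y)\setminus E$ at which all of them are differentiable. Since $E$ is closed, $Y^\circ$ is dense in $Y\setminus E$.

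\paragraph{Step 2: A common objective.} Fix $y\in Y^\circ$. As $y$ is improvable and lies in $\ri Y$, we have $f(y)>y_A$. Take $v$, $w^j$, and $C_j$ from Lemma~\ref{l:basic}(b). By \eqref{e:max}, $w^j_A=f_{C_j}(y)=f(y)$. Slater's condition therefore holds for $C_j$. The Kuhn--Tucker theorem provides a weight vector $\lambda^j$, vanishing outside $C_j^+$ and with $\lambda^j_A=1$, such that
\begin{equation}\label{e:KT}
w_A+\sum_{i\in N}\lambda^j_i(w_i-y_i)\le f(y)\quad\text{for all }w\in Y .
\end{equation}
Equality holds at $w^j$, and $w^j_i=y_i$ for every voter $i$ with $\lambda^j_i>0$.

By \eqref{e:KT}, $f_{C_j}(y')\le f(y)-\sum_{i\in N}\lambda^j_i(y'_i-y_i)$ for all $y'\in Y$. So the derivative of $f_{C_j}$ at $y$ is the map $d\mapsto-\sum_{i\in N}\lambda_i^jd_i$. This equals the derivative of $f$, because $f-f_{C_j}$ has a local minimum at $y$. Consequently the functions $w\mapsto\lambda^j\cdot w$ differ only by constants on $U$. Every $w^j$ maximizes all of them over $Y$, and so does $v$.

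\paragraph{Step 3: From $Y$ to $U$.} Write $\lambda=\lambda^j$. Since $v\in K$,
\[
\lambda\cdot v=\max_{w\in Y}\lambda\cdot w\ \ge\ (1-\delta)\max_{w\in U}\lambda\cdot w+\delta\,\lambda\cdot v .
\]
Hence $\lambda$ has the same maximum over $Y$ as over $U$. It follows that each $\lambda^j$ supports each $w^k$, and that \eqref{e:KT} holds for all $w\in U$. In particular, $w^j$ maximizes $w_A$ over all $w\in U$ with $w\ge_{C_j}y$. That is, $f(y)=y_A+\gamma_{C_j}(y)$.

\paragraph{Step 4: The outcome is in $K$.} It remains to show that the $w^j$ coincide, for then they equal $v\in K$. They agree in coordinate $A$.

In a smooth problem, $w^j_i=y_i=w^k_i$ for every voter with $\lambda^j_i\lambda^k_i>0$. So $w^j=w^k$ by Definition~\ref{d:reg}(b).

In a transferable problem, a voter $i\notin C_j$ is at his minimum at every point that $\lambda^j$ supports. Otherwise we could benefit all other players and raise $\lambda^j\cdot w$. So $w^j_i=w^k_i$ unless $i\in C_j\cap C_k$. For $i\in C_j\cap C_k$, suppose that $w^j_i>y_i$. A small transfer away from $i$ would keep $w\ge_{C_j}y$ and raise $w_A$, contradicting Step 3. Hence $w^j_i=y_i$, and likewise $w^k_i=y_i$. \qed

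\subsection{Proof of Lemma~\ref{l:gain}}

The set $\{p\in U:\dist(p,E)\ge\eta\}$ is compact. It therefore suffices to find, for each improvable $p$, a neighborhood $B$ of $p$ in $U$ and a number $c>0$, both independent of $\delta$ and of the equilibrium, such that $G(y):=f(y)-y_A\ge c$ on $Y\cap B$.

\paragraph{Step 1: The neighborhood.} Take $\ell$ from Lemma~\ref{l:index}, and let $M$ be its set of maximizers. Define
\[
m_C(y)=\max_{w\in U}\min_{i\in C^+}(w_i-y_i).
\]
This function is continuous, is at most $\gamma_C(y)$, and is positive exactly when $y$ is not $C$-efficient. On the compact set $M$, we have $m_C>0$ for $C\in\D\setminus\D(p)$ and $\gamma_C=0$ for $C\in\D(p)$. So for some $c>0$, the inequalities
\begin{equation}\label{e:gap}
\gamma_C<c\ \text{ for all }C\in\D(p),\qquad \gamma_C\ge m_C>2c\ \text{ for all }C\in\D\setminus\D(p)
\end{equation}
hold on a relatively open subset of $U$ that contains $M$. By compactness, this subset contains $B=\{y\in U:\ell(y)>\ell(p)-\epsilon\}$ for some $\epsilon>0$. The set $B$ is convex and relatively open. It is disjoint from $E$, because $\D(p)\ne\D$.

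Now fix $\delta$ and an equilibrium with $Y\cap B\ne\emptyset$. The set $Y^\circ\cap B$ is dense in $Y\cap B$. On this dense set, Lemma~\ref{l:commit} and \eqref{e:gap} show that $G$ takes no value in $[c,2c]$. Since $G$ is continuous on the convex set $(\ri Y)\cap B$, either $G\le c$ throughout that set or $G\ge2c$ throughout it.

\paragraph{Step 2: The gain is not small.} Suppose $G\le c$ on $(\ri Y)\cap B$. For each $y\in Y^\circ\cap B$, the coalition $C$ in Lemma~\ref{l:commit} then belongs to $\D(p)$. The corresponding $w\in K$ has $w\ge_{C^+}y$, so $\ell(w)\ge\ell(y)$. The maximum of $\ell$ over $Y$ is attained in $B$, so density gives $\max_K\ell\ge\max_Y\ell$. Let $k$ maximize $\ell$ over $K$. By concavity,
\[
\ell(k)\ \ge\ \ell\big((1-\delta)p+\delta k\big)\ \ge\ (1-\delta)\ell(p)+\delta\ell(k).
\]
Thus $k\in M$. Take $y^m\to k$ in $Y^\circ\cap B$. Lower semicontinuity of $G$ and upper semicontinuity of the $\gamma_C$ give
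\[
G(k)\le\liminf_m G(y^m)\le\max_{C\in\D(p)}\gamma_C(k)=0 .
\]
But $k\in K$ is improvable, which contradicts Lemma~\ref{l:basic}(d).

\paragraph{Step 3: Boundary points.} Hence $G\ge2c$ on $(\ri Y)\cap B$. Let $y\in Y\cap B$, and take $y^m\to y$ in $Y^\circ\cap B$. Along a subsequence, the coalitions from Lemma~\ref{l:commit} equal a fixed $C\notin\D(p)$, and the corresponding points converge to some $w\in K$. Then $w\ge_Cy$ and $w_A\ge y_A+2c$. Since $m_C(y)>0$, Lemma~\ref{l:basic}(c) gives $G(y)\ge2c$. \qed

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:core}}\label{a:core}

Let $R$ be the diameter of $U$. Fix $\eta>0$, take $c$ from Lemma~\ref{l:gain}, and suppose $(1-\delta)(R+1)<c$. By Lemma~\ref{l:basic}(a), in every equilibrium
\begin{equation}\label{e:key}
V_A(z)-W_A(z)<c\quad\Longrightarrow\quad\dist(W(z),E)<\eta .
\end{equation}

If $z=[\xi]$, then $W(z)-V(z)=(1-\delta)(u(\xi)-V(z))$ has norm at most $(1-\delta)R$. By \eqref{e:key}, $\dist(V(z),E)<\eta+(1-\delta)R$.

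Next, let $\underline v=\inf_{z\in L}V_A(z)$, and choose $z$ with $V_A(z)<\underline v+(1-\delta)$. By \eqref{e:W}, $W_A(z)\ge\underline v-(1-\delta)R$. So \eqref{e:key} applies, and
\begin{equation}\label{e:low}
\underline v>V_A(z)-(1-\delta)\ge W_A(z)-(1-\delta)>\min_{p\in E}p_A-\eta-(1-\delta).
\end{equation}

Conversely, by Theorem~\ref{t:exist}, every point of $E$ is an equilibrium payoff vector from some permanent law, for every $\delta$. This proves both parts of Theorem~\ref{t:core}. Theorem~\ref{t:main} follows, because the problem is manipulable exactly when $\min_{p\in E}p_A=u_A^*$. \qed

\subsection{Proof of Theorem~\ref{t:exist}}

We first give a general construction. Let $K'\subseteq U$ be nonempty and convex, and put $Y'=(1-\delta)U+\delta K'$. Call $w\in K'$ \emph{admissible} at $y\in Y'$ if $w\ge_Cy$ for some $C\in\D$ and $w_A\ge F(y;Y')$. This adapts ABBC's one-round improvement correspondence.

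\begin{lemma}\label{l:build}
Suppose that some point is admissible at each $y\in Y'$. Suppose also that for each lottery $\xi$ we are given a finite convex combination $v_\xi=\sum_j\pi^j_\xi w^j_\xi$, where the $w^j_\xi$ are admissible at $(1-\delta)u(\xi)+\delta v_\xi$ and give the agenda setter the same payoff. Then there is an equilibrium with $V([\xi])=v_\xi$ for all $\xi$ and $V_A(z)\ge F(W(z);Y')$ for all $z$.
\end{lemma}

\begin{proof}
We define $V:L\to K'$, with $W$ given by \eqref{e:W}. Put $V([\xi])=v_\xi$. For each index $j$ in the combination, let $z^j_\xi=(\xi,[\xi],j)$ and put $V(z^j_\xi)=w^j_\xi$. This point is admissible at $W(z^j_\xi)=W([\xi])$. For every other temporary law $z$, proceed by induction on the number of steps needed to build it. The vector $W(z)\in Y'$ is already determined, and we let $V(z)$ be any point admissible there.

For a temporary law $z$, choose a lottery $\zeta$ with $u(\zeta)=V(z)$, and let $r(z)=(\zeta,z,1)$. This bill enacts $\zeta$ and postpones $z$. It satisfies $W(r(z))=V(z)$.

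At a temporary default $z$, the agenda setter proposes $r(z)$. At $[\xi]$, she proposes $r(z^j_\xi)$ with probability $\pi^j_\xi$. Voters compare values of $W$, and an indifferent voter supports a bill if and only if it is one of those prescribed. By admissibility, prescribed bills pass. So $V$ is a bounded solution of the recursion for the payoffs of these strategies, and it therefore equals those payoffs. Any other bill passes only if a winning coalition strictly prefers it. Such a deviation gives her at most $F(W(z);Y')\le V_A(z)$. The one-shot deviation principle completes the proof.
\end{proof}

Take $K'=Y'=U$. At any $y$, a maximizer of $w_A$ subject to $w\ge_Cy$ for some $C\in\D$ is admissible. If $u(\xi)\in E$, then $u(\xi)$ is admissible at itself, and we take $v_\xi=u(\xi)$.

For any other $\xi$, we smooth the vote. For $m=1,2,\dots$, let $\rho_m(w,y)$ be the point of $[0,1]$ nearest to
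\[
1+m\max_{C\in\D}\min_{i\in C}(w_i-y_i).
\]
Among the points $y+\rho_m(w,y)(w-y)$ with $w\in U$, let $\Phi_m(y)$ consist of those best for the agenda setter. Each of them gives her at least $F(y;U)$, and gives every member $i$ of some winning coalition at least $y_i-1/m$. By the maximum theorem, $\Phi_m$ is upper hemicontinuous with nonempty compact values in $U$. Kakutani's theorem gives
\[
v^m\in\conv\Phi_m\big((1-\delta)u(\xi)+\delta v^m\big).
\]
Write $v^m$ as a combination of $n+2$ points of this set. Pass to a subsequence along which the points and weights converge and the coalitions are constant. Since $F(\cdot\,;U)$ is lower semicontinuous, the limit $v_\xi$ satisfies the hypothesis of Lemma~\ref{l:build}. An equilibrium therefore exists.

The function $F(y;U)-y_A$ is lower semicontinuous and positive off $E$. So it is at least some $c>0$ on $\{y\in U:\dist(y,E)\ge\eta\}$. The equilibria just constructed thus satisfy \eqref{e:key}, and hence \eqref{e:low} for $\delta$ near one. Since $V([\xi])=u(\xi)$ whenever $u(\xi)\in E$, the stated limit follows. \qed

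\subsection{Proof of Theorem~\ref{t:dollar}}

The problem is transferable and $U$ is the simplex. The set $E$ consists of the single point $x^*$ at which the agenda setter has the whole dollar. Write $y(C)=\sum_{i\in C}y_i$.

First, $x^*\in K$. Indeed, let $k$ maximize her payoff over $K$. Lemma~\ref{l:basic}(b), applied at $(1-\delta)x^*+\delta k$, gives $k_A\ge(1-\delta)+\delta k_A$.

Since $y_A+\gamma_C(y)=1-y(C)$, Lemma~\ref{l:commit} and continuity show that $1-f(y)\in\{y(C):C\in\D\}$ for every $y\in\ri Y$. Fix such a $y$, and let $y^t=ty+(1-t)x^*\in\ri Y$ for $t\in(0,1]$. The function $(1-f(y^t))/t$ is continuous and takes values in the finite set $\{y(C):C\in\D\}$. So it is constant.

For $t\le1-\delta$, the allocation that gives $ty_i$ to each $i\in C$ and the rest to the agenda setter lies in $(1-\delta)U+\delta x^*\subseteq Y$. By \eqref{e:max}, the constant is therefore $\min_Cy(C)$. Taking the $q$ cheapest voters,
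\begin{equation}\label{e:dollar}
1-f(y)\le\tfrac qn(1-y_A).
\end{equation}

Now let $y\in Y$ be arbitrary, and approximate it from $Y^\circ$. Lemma~\ref{l:commit} and \eqref{e:dollar} yield, in the limit, $C\in\D$ and $w\in K$ with $w\ge_Cy$ and $1-w_A\le\frac qn(1-y_A)$. As $w_A>0$, some allocation is strictly better than $w$ for all voters. By Lemma~\ref{l:basic}(c), \eqref{e:dollar} holds at $y$.

Let $s=\sup_z(1-V_A(z))$. By \eqref{e:W}, \eqref{e:dollar}, and Lemma~\ref{l:basic}(a), we have $s\le\frac qn(1-\delta+\delta s)$. This is the stated bound.

For equality, let $\xi$ be the equal split among voters and $b=(1-\delta)/(n-\delta q)$. For each $C$ of size $q$, let $w^C$ give $b$ to each member of $C$ and the rest to the agenda setter. Let $v_\xi$ be the uniform average of the $w^C$. Then $(1-\delta)u(\xi)+\delta v_\xi$ gives each voter exactly $b$, so every $w^C$ is admissible there with $K'=U$. Use this $v_\xi$ in the proof of Theorem~\ref{t:exist}. \qed

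\subsection{Proof of Theorem~\ref{t:pork}}

For each weight vector $\lambda$, the sum $\sum_i\lambda_ih(t_i)$ has a unique maximizer $t(\lambda)$ within the budget. It has $t_i>0$ exactly when $\lambda_i>0$, and $\lambda_ih'(t_i)$ is equal across those players. Thus $t(\lambda)$ determines $\lambda$ up to scale. If $\lambda$ supports the payoff vector of a lottery, then every policy in that lottery distributes pork according to $t(\lambda)$, and its original component maximizes $\lambda\cdot u(x)$. Hence weight vectors that support the same point are proportional. This gives Definition~\ref{d:reg}(a).

For part (b), let $S=\{i:\lambda_i>0\}$. With strictly concave utilities, $\lambda\cdot u(x)$ has one maximizer, so $\lambda$ supports one point. In a generic finite problem, the vectors $(u_i(x))_{i\in S}$ of the maximizers lie in a hyperplane of $\R^S$. So there are at most $|S|$ maximizers, and these vectors are affinely independent. A lottery over the maximizers is therefore determined by the payoffs of $S$, as required.

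Finally, an unimprovable point is $C$-efficient for every $C\in\D$. Its supporting weight vector, being unique up to scale, vanishes outside every $C^+$. Under a veto-proof rule it puts weight only on the agenda setter, so the point maximizes her payoff. \qed

\subsection{Proof of Theorem~\ref{t:kink}}

Voters 4 and 5 have the same utility as the agenda setter. The other payoffs are as follows.
\[
\begin{array}{c|rrrrrr}
 &\alpha&\beta&o&x^1&x^2&x^*\\\hline
u_A&-1&-1&0&1&1&2\\
u_1&1&-3&0&-1&-3&-3\\
u_2&1&-3&0&-3&-1&-3\\
u_3&1&2&0&-1&-1&-2
\end{array}
\]
We identify policies with their payoff vectors. Every majority contains one of voters 1, 2, and 3, and each of them forms a majority with voters 4 and 5.

\paragraph{Manipulability.} The agenda setter and voter 3 prefer $\frac45\beta+\frac15x^*$ to $\alpha$, and $\frac35\beta+\frac25x^*$ to $o$. She and voter 1 prefer $o$ to $\beta$, and $\frac12x^1+\frac12x^*$ to $x^2$. She and voter 2 prefer $\frac12x^2+\frac12x^*$ to $x^1$. So every policy other than $x^*$ is improvable.

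\paragraph{The construction.} Let $s=(1-\delta)/(2\delta-1)\in(0,1]$ and $K'=\conv\{sx^1,sx^2,x^1,x^2,x^*\}$. Write $\bar y=(y_1+y_2)/2$, and let $\sigma(r)=\min\{-r,(1-r)/2\}$, a decreasing function. Checking the six policies shows that every $y\in U$ satisfies
\begin{gather*}
y_A\le\sigma(y_1),\qquad y_A\le\sigma(y_2),\qquad \bar y\le1,\qquad \bar y\le y_3,\\
y_A+y_3\le1,\qquad 4y_A+3y_3\le2,\qquad 2\bar y\le3y_3 .
\end{gather*}
Checking the five generators shows that every $k\in K'$ satisfies
\[
\bar k\le-2s,\qquad k_A+k_3=0,\qquad k_3-\bar k\ge s .
\]

For $y\in Y'$, let $r=\min\{y_1,y_2\}$. Then $-3\le r\le\bar y\le(1-\delta)-2\delta s=-s$. For each $i\in\{1,2\}$ with $y_i=r$, take the point on the polygonal path from $sx^i$ through $x^i$ to $x^*$ that gives voter $i$ exactly $r$. This point lies in $K'$ and gives the agenda setter $\sigma(r)\ge y_A$. So the majority $\{i,4,5\}$ weakly prefers it to $y$. Let $\Phi(y)$ be the set of these one or two points.

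To see that they are admissible, let $w\in Y'$. If $w_i\ge y_i$ for some $i\in\{1,2\}$, then $w_A\le\sigma(w_i)\le\sigma(r)$. If $w_3\ge y_3$, then, using $\delta s\ge1-\delta$,
\[
w_A\le(1-\delta)-y_3\le(1-\delta)-\delta s-\bar y\le-\bar y
\qquad\text{and}\qquad
w_A\le\frac{2-3y_3}4\le\frac{1-\bar y}2 .
\]
So $w_A\le\sigma(\bar y)\le\sigma(r)$ in this case too.

The correspondence $\Phi$ has a closed graph. For each $\xi$, Kakutani's theorem therefore gives $v_\xi\in\conv\Phi((1-\delta)u(\xi)+\delta v_\xi)$. For $\xi=\alpha$ we may take $v_\alpha=\frac12sx^1+\frac12sx^2$, because $(1-\delta)\alpha+\delta v_\alpha$ gives voters 1 and 2 exactly $-s$. Lemma~\ref{l:build} now gives an equilibrium with $V_A([\alpha])=s$. \qed

\end{document}
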